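\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prp}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OC}{\mathbf{O}}
\newcommand{\RP}{\mathbf{R}\mathrm{P}}

\begin{document}

\title{$SL(n)$ over the octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Hitchin's spaces $SL(2,\OC)$ and $SU(2,\OC)$ to matrices of any size. For $n=3$ we prove a polar decomposition and compute the integral cohomology ring. For $n\ge 4$ we show that $SU(n,\OC)$ is not a topological manifold, and for no $n\ge 3$ does it have the homotopy type of an $H$-space or a homogeneous space. The arguments apply to rectangular matrices and settle two questions of James on octonionic Stiefel spaces.
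\end{abstract}

\section{Introduction}

Over $\R$, $\C$ or $\K$ the topology of the general linear group is governed by the map $A\mapsto AA^*$. It is a trivial fibre bundle over the cone of positive matrices, and its fibre is a compact Lie group. Over the octonions $\OC$ the group law is lost, but Hitchin \cite{Hit} showed that for $2\times 2$ matrices much of the geometry remains. His $SL(2,\OC)$ is a homogeneous space, the level set of a quartic determinant. It retracts onto a compact manifold $SU(2,\OC)=Spin(9)/G_2$, which is parallelizable and whose cohomology is an exterior algebra on classes of degree $7$ and $15$. It is natural to ask what happens for larger matrices.

The compact spaces have a longer history. Let $V_{m,n}$ be the set of $m\times n$ octonionic matrices with $AA^*=1$, so that $V_{2,2}=SU(2,\OC)$. James \cite{Jam} introduced these spaces in 1958 and showed that $V_{2,n}$ is an $S^{8n-9}$-bundle over $S^{8n-1}$. He asked whether, for $m\le n$, the space $V_{m,n}$ is a manifold and the projections $V_{m,n}\rightarrow V_{r,n}$ which forget rows are fibrations. The best answers we know of are those of Qian, Tang and Yan \cite{QTY} (see \cite{HRX} for a recent account). They prove that $V_{3,n}$ is a connected parallelizable manifold, that $V_{m,n}\rightarrow V_{m-1,n}$ is not a Serre fibration for $m\ge 3$, and that $V_{3,n}\rightarrow V_{1,n}$ is not a submersion. They also examine critical points of the defining equations for larger $m$, but a critical point need not be a topological singularity. Kramer \cite{Kra} had remarked in passing that $V_{m,n}$ is singular for $m>2$, which by \cite{QTY} is not so for $m=3$.

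We shall take as the invertible matrices the open set $G_{m,n}$ where $AA^*$ is positive definite as a real operator. It carries a determinant, which for $m=n=2$ is Hitchin's, and this defines $SL(n,\OC)\subset G_{n,n}$, containing $SU(n,\OC)=V_{n,n}$. We prove the following.

\begin{thm}\label{main}
Let $2\le m\le n$.
\begin{enumerate}
\item $G_{m,n}$ is homeomorphic to the product of $V_{m,n}$ with a Euclidean space if and only if $m\le 3$. There is a diffeomorphism $SL(3,\OC)\cong SU(3,\OC)\times\R^{26}$.
\item $V_{m,n}$ is a topological manifold if and only if $m\le 3$.
\item The rational cohomology of $V_{m,n}$ is an exterior algebra on classes of odd degree if and only if $m=2$. For $m\ge 3$, $\pi_*(V_{m,n})\otimes\Q$ is infinite-dimensional.
\item For $1\le r<m$, the projection $V_{m,n}\rightarrow V_{r,n}$ is a Serre fibration if and only if $m=2$.
\item The cohomology of $SU(3,\OC)$ has Poincar\'e polynomial
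$$1+2t^{15}+2t^{19}+t^{22}+t^{23}+2t^{26}+2t^{30}+t^{45},$$
and its torsion consists of one $\Z/2$ in each of the degrees $14,21,25,32$.
\end{enumerate}
\end{thm}

The positive assertions in (ii)--(iv) come from \cite{Jam} and \cite{QTY}. Item (v) is a case of Proposition \ref{cohom}, which gives the integral cohomology groups of every $V_{3,n}$. One can weaken (i) and ask only whether $SU(n,\OC)$ is a deformation retract of $SL(n,\OC)$. We show that even this fails for $n\ge 6$. We do not decide this weaker question for $n=4,5$.

Our approach is to reduce to quaternions. For three rows $Spin(7)$ does this, one Hermitian matrix at a time, and we can then apply Agrachev's method for intersections of real quadrics \cite{Agr},\cite{AL}. For more rows we pass to fixed point sets of circles and finite $2$-groups, which are small enough to be written down.

\section{Octonionic matrices}
\subsection{Hermitian matrices}

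We write $\OC=\K\oplus\ell\K$, with $i,j,k$ the quaternion units. For $h,x,y\in\K$,
\begin{equation}\label{cd}
h(\ell y)=\ell(\bar hy),\qquad (\ell x)\overline{(\ell y)}=y\bar x .
\end{equation}
For a matrix $A$, $\bar A$ is the entrywise conjugate and $A^*=\bar A^T$. The Euclidean inner product is $\langle\,,\,\rangle$.

An $m\times m$ Hermitian matrix $H$ defines a real symmetric operator $L_H:v\mapsto Hv$ on $\OC^m=\R^{8m}$. We call $H$ \emph{positive} if $L_H$ is positive definite. The positive matrices form an open convex cone. The identity $\langle h,x\bar y\rangle=\langle hy,x\rangle$ in $\OC$ gives
\begin{equation}\label{pair}
\langle H,AA^*\rangle=\langle HA,A\rangle .
\end{equation}
Hence $A$ is a critical point of $A\mapsto AA^*$ precisely when $HA=0$ for some Hermitian $H\ne 0$.

Left multiplication by imaginary octonions is Clifford multiplication, and makes $\OC$ the spin representation of $Spin(7)$. If $g\in Spin(7)$ covers the rotation $\rho(g)$, extended to $\OC$ by fixing $1$, then $g(hx)=(\rho(g)h)(gx)$. We let $g$ act on the entries of $A$, and $\rho(g)$ on those of a Hermitian matrix. Then $L_{\rho(g)H}=gL_Hg^{-1}$, and by (\ref{pair}) the map $A\mapsto AA^*$ is equivariant.

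\subsection{The determinant}

\begin{definition}
Let $G_{m,n}$ be the set of $m\times n$ matrices $A$ with $AA^*$ positive, and on it put $\det A=(\det L_{AA^*})^{1/8}$. We define
$$GL(n,\OC)=G_{n,n},\quad SL(n,\OC)=\{A\in G_{n,n}:\det A=1\},\quad SU(n,\OC)=V_{n,n}.$$
\end{definition}

Scaling gives $GL(n,\OC)\cong SL(n,\OC)\times\R$. Both $G_{m,n}$ and $V_{m,n}$ are preserved by $Spin(7)$, by its subgroup $G_2$ of automorphisms of $\OC$, and by $O(m)\times O(n)$ acting on rows and columns.

When $n=2$ the entries of $AA^*$ lie in a copy of $\C$, and $L_{AA^*}$ is four copies of a complex Hermitian matrix. This gives
$$\det\begin{pmatrix}a&b\\c&d\end{pmatrix}=|a|^2|d|^2+|b|^2|c|^2-2\langle a\bar c,b\bar d\rangle .$$
The right hand side is never negative, and $AA^*$ is positive exactly when it is nonzero. It is formula (2) of \cite{Hit}, the two columns being the two twistors, so we recover Hitchin's spaces.

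There can be more orthonormal rows than columns, as observed in \cite{QTY}. By (\ref{cd}) the vectors
\begin{equation}\label{three}
b_1=(1,\ell)/\sqrt2,\qquad b_2=(i,\ell i)/\sqrt2,\qquad b_3=(j,\ell j)/\sqrt2
\end{equation}
are the rows of an element of $V_{3,2}$.

For $m\le n$ the space $V_{m,n}$ is connected and simply connected. Indeed the last row is a unit vector subject to $8(m-1)$ real linear equations, so $V_{m,n}\rightarrow V_{m-1,n}$ is a surjection of compact polyhedra whose fibres are spheres of dimension at least $7$. Such a map induces isomorphisms on $\pi_0$ and $\pi_1$ by Smale's Vietoris theorem \cite{Sma}, and $V_{0,n}$ is a point.

\section{$GL(3,\OC)$ and $SL(3,\OC)$}
\subsection{Reduction to quaternions}\label{red}

A $3\times 3$ Hermitian matrix has the form
$$H=S+\begin{pmatrix}0&u_3&-u_2\\-u_3&0&u_1\\u_2&-u_1&0\end{pmatrix}$$
with $S$ real symmetric and the $u_a$ imaginary. Under conjugation by $SO(3)$, $u=(u_1,u_2,u_3)^T$ transforms as a vector. With $\Gamma_{ab}=\langle u_a,u_b\rangle$ we have two invariants of $SO(3)\times Spin(7)$:
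$$p=\det S-\tr S\Gamma,\qquad \tau=2\sqrt{\det\Gamma}.$$

An element of $Spin(7)$ takes $u_1,u_2,u_3$ into $\K$. Then by (\ref{cd}), for $x,y\in\K^3$,
$$H(x+\ell y)=Hx+\ell(\bar Hy),$$
so $L_H$ is the direct sum of the quaternionic Hermitian matrices $H$ and $\bar H$. Each has three real eigenvalues of real multiplicity four. These are the two families of eigenvalues found by Dray and Manogue \cite{DM}. If $S$ is diagonal with entries $s_a$, the product of the three eigenvalues of $H$ is the Moore determinant
$$s_1s_2s_3-\sum s_a|u_a|^2+2\Real(u_1u_2u_3).$$
The last term is $\pm\tau$ and changes sign on passing to $\bar H$. So \emph{the Moore determinants of $H$ and $\bar H$ are $p+\tau$ and $p-\tau$, in some order}. In particular $\det L_H=(p^2-\tau^2)^4$, and on $GL(3,\OC)$ the function $(\det A)^2$ is a polynomial of degree $12$.

\subsection{The polar decomposition}

That the identity is a regular value of $A\mapsto AA^*$ for three rows is proved in \cite{QTY}. We need the same for every positive matrix.

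\begin{prp}\label{polar}
For $m=2,3$ and $n\ge m$, the map $A\mapsto AA^*$ makes $G_{m,n}$ a trivial smooth fibre bundle over the positive cone, with fibre $V_{m,n}$. In particular $SL(3,\OC)\cong SU(3,\OC)\times\R^{26}$.
\end{prp}
\begin{prf}
We show that the map is a submersion. Replacing $A$ by the block sum $A\oplus 1$ reduces $m=2$ to $m=3$. So let $A\in G_{3,n}$ and suppose $HA=0$ with $H\ne 0$ Hermitian. We may take $H$ quaternionic. Writing $A=P+\ell Q$ with $P,Q$ quaternionic, we have
$$HP=0,\qquad \bar HQ=0.$$
The quaternionic part of $AA^*$ is $M=PP^*+\overline{QQ^*}$. The diagonal blocks of $L_{AA^*}$ on $\K^3\oplus\ell\K^3$ are $M$ and $\bar M$, so both are positive definite.

If $\bar H$ were invertible then $Q=0$ and $HM=0$, which is impossible. If $H$ were invertible then $P=0$ and $\bar H\bar M=0$, also impossible. Thus both Moore determinants vanish and $\tau=0$. The $u_a$ are therefore linearly dependent, and we may assume from the start that the entries of $H$ lie in the span of $1,i,j$.

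The operation $X'=k\bar Xk^{-1}$ on quaternionic matrices changes the sign of the $k$-component and fixes the others. Since $H'=H$ we have $Hk=k\bar H$, so the Hermitian matrix
$$R=PP^*+kQQ^*k^{-1}=PP^*+(\overline{QQ^*})'$$
satisfies $HR=0$, and hence $RH=0$. It differs from $M$ only in its $k$-component. Therefore
$$R=R_0+kC,$$
where $R_0=(M+M')/2$ is positive definite and $C$ is real and skew-symmetric. After conjugating by $SO(3)$ the only nonzero entries of $C$ are $C_{12}=-C_{21}$. For any column $z$ of $H$ we then have
$$0=z^*Rz=z^*R_0z+2C_{12}\Real(\bar z_1kz_2).$$
The last term vanishes if $z_1$ or $z_2$ is real, because the other has no $k$-component. This is the case for the first two columns, which are therefore zero. The third column then has $z_1=0$, and is zero too. This contradicts $H\ne 0$.

The map is proper, since $\tr AA^*=|A|^2$. By Ehresmann's theorem it is a fibre bundle, and it is trivial because the base is convex. Finally, for $m=3$ the hypersurface $\det L_X=1$ in the positive cone projects radially onto the convex slice $\tr X=1$, so it is diffeomorphic to $\R^{26}$.
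\end{prf}

\begin{rmk}
The base cannot be enlarged. If $X$ is on the boundary of the positive cone, and is taken to be quaternionic, then $X$ or $\bar X$ is $PP^*$ with $P$ a $3\times 2$ quaternionic matrix. Choose $z\ne 0$ with $z^*P=0$. Then $P$ is annihilated by $zz^*$ and $\ell P$ by $\overline{zz^*}$, so $X$ is a critical value. Thus the positive cone is exactly the component of the identity in the set of regular values. This is the reason for our definition, although it excludes those invertible quaternionic matrices for which $\overline{AA^*}$ is not positive definite.
\end{rmk}

\section{The compact space $SU(3,\OC)$}

By (\ref{pair}), $V_{3,n}$ is the subset of a sphere on which $\langle HA,A\rangle=0$ for all trace-free Hermitian $H$. Agrachev's method \cite{Agr},\cite{AL} recovers the cohomology of such a set from the way in which the index of the quadratic form varies with $H$. We give the argument in full, since we want integer coefficients.

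We use cohomology with compact supports for locally compact semialgebraic sets. For any continuous map between these, the sheaves in the Leray spectral sequence have as stalks the groups $H^*_c$ of the fibres. In particular:
\begin{trivlist}\item[]
$(*)$ if the inclusion of a closed subset induces an isomorphism on $H_c^*$ in each fibre of a map, then it induces an isomorphism on $H^*_c$.
\end{trivlist}

\subsection{The index}

Let $\Sigma\cong S^{25}$ be the space of rays in the trace-free Hermitian $3\times3$ matrices, and $\Sigma_\nu$ the subset where $L_H$ has exactly $\nu$ positive eigenvalues. Three real numbers with sum zero, not all zero, include one positive number if their product is non-negative and two otherwise. So by Section \ref{red} there are three strata:
$$\Sigma_8=\{p\ge\tau\},\qquad \Sigma_{12}=\{-\tau\le p<\tau\},\qquad \Sigma_{16}=\{p<-\tau\}.$$

\begin{prp}\label{strata}
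The nonzero groups $H^*_c(\Sigma_\nu;\Z)$ occur in the following degrees:
$$\begin{array}{c|l|l}
&\Z&\Z/2\\ \hline
\Sigma_8&0,4,8&10\\
\Sigma_{12}&5,9,16,20&11,15\\
\Sigma_{16}&17,21,25&16
\end{array}$$
\end{prp}
\begin{prf}
We first find the homology of the open set $\Omega=\{p>\tau\}=-\Sigma_{16}$. On it $S\ne 0$, so normalizing $|S|=1$ we regard $\Omega$ as an open subset of $S^4\times\R^{21}$. Fix $S$ and diagonalize it, with eigenvalues $s_1\le s_2\le s_3$, so that $s_1<0<s_3$. The fibre $\Omega_S\subset\R^{21}$ is given by
$$s_1s_2s_3-\sum s_a|u_a|^2>2|u_1\wedge u_2\wedge u_3|.$$
This inequality is preserved when we shrink to zero those $u_a$ for which $s_a\ge 0$. If $s_2<0$ we are left with the whole subspace $u_3=0$, so $\Omega_S$ is contractible. If $s_2\ge0$ we are left with $u_2=u_3=0$, $|u_1|^2>s_2s_3$, so the inclusion $\Omega_S\subset\{u_1\ne0\}$ is a homotopy equivalence.

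Let $D\subset S^4$ be the closed set $s_2\ge 0$. The negative eigenline $\lambda$ makes it a disc bundle over $\RP^2$. Let $Y$ be the complement of $\Omega$ in $S^4\times\R^{21}$, and $Y'\subset Y$ the closed subset given by $S\in D$, $u_1=0$. By the above and Alexander duality in $\R^{21}$, we can apply $(*)$ to get $H_c^*(Y)\cong H^*_c(Y')$. Now $Y'$ is the non-orientable rank $14$ bundle $\lambda^\perp\otimes\R^7$ over $D$. By the Thom isomorphism its only nonzero groups are $H^{15}_c=\Z/2$ and $H^{16}_c=\Z$. Since $H^a_c(Y)\cong H_{25-a}(S^4\times\R^{21},\Omega)$, the nonzero homology groups of $\Omega$ are
\begin{equation}\label{omega}
H_0=H_4=H_8=\Z,\qquad H_9=\Z/2 .
\end{equation}
Poincar\'e duality gives the last row of the table.

Next we show that $\Omega\subset\Sigma_8$ is a homotopy equivalence, which gives the first row. Let $S_+$ be the positive part of $S$, denote trace-free parts by a subscript $0$, and consider the locally Lipschitz vector field
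$$\dot S=(S^2-\Gamma)_0,\qquad \dot u=-S_+u .$$
Since $\det S=\frac13\tr S^3$, along its trajectories
$$\dot p=|(S^2-\Gamma)_0|^2+2\tr S_+^2\Gamma\ge0,\qquad \dot\tau=-\tau\tr S_+\le 0 .$$
Suppose $\dot p=0$ at $H\ne0$. Then $\Gamma=S^2+c$ for a scalar $c$, and so $p=-2\det S$. If $S=0$ then $c>0$ and $\tau>0=p$. If $S\ne0$ then $\tr S_+^2\Gamma=0$ forces $u_3=0$, so $\tau=0$ and $c=-s_3^2<0$. As $\Gamma\ge0$, $S$ is then invertible and $p\ne0$. Thus $\dot p>0$ wherever $p=\tau$. Divided by $|H|$, the vector field is homogeneous of degree one and defines a flow on $\Sigma$. For all positive times this flow takes $\Sigma_8$ into $\Omega$, and so provides a homotopy inverse to the inclusion.

Finally, by (\ref{omega}) and Alexander duality, the reduced cohomology of $\Sigma\setminus\Sigma_{16}$ is $\Z$ in degrees $16,20$ and $\Z/2$ in degree $15$. The exact sequence of the pair $(\Sigma\setminus\Sigma_{16},\Sigma_8)$ gives the middle row.
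\end{prf}

\subsection{Cohomology}

\begin{prp}\label{cohom}
For $n\ge3$, $H^*(V_{3,n};\Z)$ is the direct sum of a copy of $\Z$ in each of the degrees $0$ and $24n-27$, and one cyclic group for each degree listed here:
$$\begin{array}{l|l}
\Z&\Z/2\\ \hline
16n-26,\ 16n-22,\ 16n-18&16n-16\\
12n-21,\ 12n-17,\ 12n-10,\ 12n-6&12n-15,\ 12n-11\\
8n-9,\ 8n-5,\ 8n-1&8n-10
\end{array}$$
\end{prp}
\begin{prf}
The space $V=V_{3,n}$ is a simply connected closed manifold of dimension $24n-27$. Define
$$Z=\{(H,A)\in\Sigma\times\R^{24n}:\langle HA,A\rangle\le0\}.$$
The fibre of $Z$ over $A$ is a closed hemisphere unless $AA^*$ is a scalar, when it is all of $\Sigma$. These exceptional $A$ form the open cone on $V$, whose group $H_c^{d+1}$ is $\tilde H^d(V)$. The Leray spectral sequence has two rows, $H^*_c(\R^{24n})$ in row $0$ and $H^*_c$ of the cone in row $25$. Hence
$$\tilde H^d(V)\cong H^{d+26}_c(Z)\qquad\mbox{for } d<24n-27.$$

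Now project to $\Sigma$, and let $Z_\nu$ be the part over $\Sigma_\nu$. Over $\Sigma_\nu$ the positive eigenspaces of $L_H$ form a vector bundle. Let $W$ be its orthogonal complement, of rank $24-\nu$. This is orientable. For if $e,e'$ are orthonormal imaginary octonions orthogonal to $u_1,u_2,u_3$, then $x\mapsto e(e'x)$ is a complex structure commuting with $L_H$, and orients $W_H$. For given $H$ the pairs $(e,e')$ form a connected set, so the orientation does not depend on the choice. It is continuous in $H$ because the space of all triples $(H,e,e')$ is compact.

Shrinking the positive component of each column of $A$ is a proper deformation of the fibre of $Z$ over $H$ onto $W_H^{\oplus n}$. By $(*)$ and the Thom isomorphism,
$$H^{d+26}_c(Z_\nu)\cong H_c^{d+26-n(24-\nu)}(\Sigma_\nu).$$
By Proposition \ref{strata}, the values of $d$ for $\nu=8,12,16$ are the three rows of the table.

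It remains to examine the spectral sequence of the filtration by closed sets $Z_8\subset Z_8\cup Z_{12}\subset Z$. A differential raises $d$ by one and goes from a row of the table to a later row. For $n\ge5$ no entry exceeds an entry of an earlier row, so there are none. For $n=4$ and $n=3$ the rows are
$$\begin{array}{lll}
\{38,42,46,48\},&\{27,31,33,37,38,42\},&\{22,23,27,31\};\\
\{22,26,30,32\},&\{15,19,21,25,26,30\},&\{14,15,19,23\}.
\end{array}$$
The only possibility is a map $\Z\rightarrow\Z$ from degree $22$ to degree $23$ when $n=3$. If it were nonzero, the even Betti numbers of $V_{3,3}$ would add up to $5$. But by a theorem of Atiyah \cite{Ati} this sum is even for a closed oriented manifold of dimension $4q+1$ with two everywhere independent vector fields. Here the dimension is $45$, and $SO(3)$ acts freely on the rows. So this differential vanishes too.

There is no extension problem, since no $\Z/2$ shares its degree with another entry.
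\end{prf}

Setting $n=3$ gives Theorem \ref{main}(v). It also determines the ring structure of $SU(3,\OC)$. For reasons of degree the only product of positive-degree classes, apart from the Poincar\'e pairing, is $H^{15}\times H^{15}\rightarrow H^{30}$. By duality this is an alternating trilinear form on $H^{15}=\Z^2$, and so is zero.

\begin{rmk}
Analogy with $Sp(3)$ would suggest generators in degrees $7,15,23$. Instead, by the Hurewicz theorem, $SU(3,\OC)$ is $12$-connected with $\pi_{13}=\Z/2$. One can see directly why the $7$-sphere of matrices $\mathrm{diag}(1,1,x)$ contracts. Move the first two rows within $V_{2,2}$ to $b_1,b_2$ of (\ref{three}), and then rotate the last row $(0,0,x)$ to $(b_3,0)$.
\end{rmk}

\section{Larger matrices}
\subsection{Fixed points}

All the actions below are linear actions of compact groups on semialgebraic sets, so the following standard results apply. The first two are from Smith theory \cite{Bor},\cite{Bre}, and the third is Allday's theorem \cite{All},\cite{AP}. Call a connected space \emph{elliptic} if its Sullivan minimal model is finitely generated. For a simply connected finite complex this means that $\pi_*\otimes\Q$ is finite-dimensional.
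\begin{itemize}
\item[(A)] If a finite $2$-group acts on a $\Z/2$-homology manifold, each component of the fixed set is a $\Z/2$-homology manifold.
\item[(B)] If an inclusion is equivariant for a finite $2$-group and is an isomorphism on $\Z/2$-homology, then so is the inclusion of the fixed sets.
\item[(C)] If a circle acts on a compact simply connected elliptic space, each component of the fixed set is elliptic.
\end{itemize}

The simplest symmetry changes the sign of the last $m-m'$ rows and the last $n-n'$ columns. Its fixed points are block diagonal, so its fixed sets in $V_{m,n}$ and $G_{m,n}$ are
\begin{equation}\label{block}
V_{m',n'}\times V_{m-m',n-n'}\subset G_{m',n'}\times G_{m-m',n-n'} .
\end{equation}

A more interesting fixed set is
$$F=\{(P,y): PP^*+\overline{yy^*}=1\},$$
where $P$ is a $4\times2$ quaternionic matrix and $y\in\K^4$. (Its analogue with three rows is one of the manifolds attached in \cite{QTY} to an indefinite Clifford system.)

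\begin{prp}\label{F}
\begin{enumerate}
\item $F$ is the fixed set of a circle acting on $V_{4,4}$, and of its subgroup of order $4$. It is also the fixed set of a circle acting on $V_{4,5}$.
\item $SO(4)$ acts freely on $F$, and $F/SO(4)$ is a fibre bundle over $S^7$ whose fibre is the suspension of $SO(4)$.
\end{enumerate}
\end{prp}
\begin{prf}

\noindent (i) The maps $x+\ell y\mapsto x+\ell(ye^{i\theta})$ are automorphisms of $\OC$. Apply them to the entries, and at the same time rotate some disjoint pairs of columns through $\theta$. A matrix is fixed by the circle, or equally by $\theta=\pi/2$, when each unrotated column is quaternionic and each rotated pair has the form $(\ell y,\ell(yi))/\sqrt2$. By (\ref{cd}) such a pair contributes $\overline{yy^*}$ to $AA^*$. Rotating one pair in $V_{4,4}$ gives $F$. Rotating two pairs in $V_{4,5}$ gives the equation $\overline{PP^*}+yy^*=1$, which is the conjugate of the equation for $F$.

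\noindent (ii) Write $y=M(1,i,j,k)^T/\sqrt2$ with $M$ a real $4\times4$ matrix. Then $yy^*+\overline{yy^*}=MM^T$, and the equation becomes
$$PP^*=yy^*+R,\qquad R=1-MM^T .$$
We claim that the real matrix $R$ is positive semidefinite of rank at most one.

The kernel $K$ of $PP^*$ has quaternionic dimension at least $2$. It therefore contains some $z\ne0$ with $y^*z=0$, and then $Rz=0$. So there is a real unit vector $\xi$ with $R\xi=0$, and any such vector has $|\xi^Ty|^2=1/2$. Now for every $z\in K$,
$$0=\xi^T(yy^*+R)z=(\xi^Ty)(y^*z),$$
so $y^*z=0$ and $Rz=0$. Thus $\ker R$ contains $K$ and also $\xi\notin K$, and $R$ has rank at most one. Any $z\in\K^4$ can be altered by a right multiple of $\xi$ to make $y^*z=0$, without changing $z^*Rz$. Then $z^*Rz=|P^*z|^2\ge0$, which proves the claim.

Hence $R=ww^*$ for some vector $w$, so $PP^*=(y,w)(y,w)^*$ and $P=(y,w)h$ with $h\in Sp(2)$. The first row $\alpha\in S^7$ of $h$ is determined by $\xi^TP=(\xi^Ty)\alpha$, for any $\xi$ as above. The map $\alpha:F\rightarrow S^7$ has closed graph, so is continuous. It is equivariant for right multiplication of $P$ by $Sp(2)$, which is transitive on $S^7$. It is also invariant under the commuting action of $SO(4)$ on rows, and that action is free because the rows of $(P,y)$ are linearly independent over $\R$. Thus $F/SO(4)\rightarrow S^7$ is a fibre bundle. Over $\alpha=(1,0)$ we have $P=(y,w)$, and the fibre is the quotient by $SO(4)$ of
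$$\{(M,w):\ w\in\K^4,\ MM^T+ww^*=1\}.$$

Put $t=\det M\in[-1,1]$, so that $M$ has singular values $1,1,1,|t|$. If $t=\pm1$ then $w=0$ and $M$ is orthogonal, and there is one orbit for each sign. If $|t|<1$, let $\pm v$ be the unit eigenvector of $M^TM$ with eigenvalue $t^2$. A unique element of $SO(4)$ makes $M$ the identity on $v^\perp$, and then
$$M=1-(1-t)vv^T,\qquad w=\sqrt{1-t^2}\,v\beta$$
for a unit quaternion $\beta$. The pair $(v,\beta)$ is determined up to a common sign. These formulae define a continuous bijection, hence a homeomorphism, from the suspension of $(S^3\times S^3)/\pm1\cong SO(4)$ to the quotient.
\end{prf}

\subsection{Singularities}

\begin{prp}\label{sing}
For $4\le m\le n$, $V_{m,n}$ is not a $\Z/2$-homology manifold. Consequently $V_{m,n}\times\R^d$ is not a topological manifold for any $d\ge0$.
\end{prp}
\begin{prf}
By the K\"unneth formula for local homology, if a nonempty product of polyhedra is a $\Z/2$-homology manifold then so is each factor. This shows that the second statement follows from the first.

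Suppose $V_{m,n}$ is a $\Z/2$-homology manifold. By (A) and (\ref{block}) so is $V_{4,4}\times V_{m-4,n-4}$, hence $V_{4,4}$, and by (A) again so is $F$. But by Proposition \ref{F} some points of $F$ have as a neighbourhood the product of $\R^{13}$ with the open cone on $SO(4)$. The local homology there is a shift of $\tilde H_*(SO(4);\Z/2)$, which has dimension $7$ rather than $1$.
\end{prf}

Since $G_{m,n}$ is open in a vector space, Propositions \ref{polar} and \ref{sing} prove parts (i) and (ii) of Theorem \ref{main}.

\subsection{Rational homotopy}

\begin{prp}\label{hyp}
For $3\le m\le n$, $V_{m,n}$ is not elliptic.
\end{prp}
\begin{prf}
By Proposition \ref{cohom} the reduced rational cohomology of $V_{3,n}$ begins in degree $8n-9$, so its minimal model has no decomposable elements below degree $16n-18$. It therefore has generators in degrees $16n-26$ and $16n-22$. For a simply connected elliptic closed manifold the degrees of the even generators add up to at most the dimension \cite[Theorem 32.6]{FHT}. Since $32n-48>24n-27$ for $n\ge3$, $V_{3,n}$ is not elliptic.

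The suspension of $SO(4)$ is rationally $S^4\vee S^4\vee S^7$, whose rational homotopy is infinite-dimensional. So the simply connected space $F/SO(4)$ is not elliptic. Nor is $F$, for otherwise the homotopy fibration $F\rightarrow F/SO(4)\rightarrow BSO(4)$ would give $F/SO(4)$ a finitely generated model. By (C), neither $V_{4,4}$ nor $V_{4,5}$ is elliptic.

In general let $(m',n')$ be $(3,n-m+3)$ if $m$ is odd, and $(4,4)$ or $(4,5)$ if $m$ is even, chosen so that $m-m'$ and $n-n'$ are both even. Then $m-m'\le n-n'$. Rotate the last $m-m'$ rows and the last $n-n'$ columns in pairs through the same angle. The fixed set of this circle is the product of $V_{m',n'}$ with a subset of $V_{m-m',n-n'}$, which is nonempty since it contains the standard frame. The minimal model of a product is the tensor product of those of its factors, so the result follows from (C).
\end{prf}

A simply connected finite complex is elliptic if its rational cohomology is exterior on odd classes, or if it has the homotopy type of an $H$-space or of a homogeneous space of a Lie group. So none of these holds for $m\ge3$. For $m=2$, James's sphere bundle shows that the cohomology is exterior on classes of degree $8n-9$ and $8n-1$. This proves Theorem \ref{main}(iii).

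\begin{rmk}
By Propositions \ref{polar} and \ref{hyp} no Lie group acts transitively on $GL(3,\OC)$ or $SL(3,\OC)$. The description of $GL(2,\OC)$ in \cite{Hit} as an open orbit therefore has no counterpart for these spaces.
\end{rmk}

\subsection{The projections}

The next result, with James's theorem for $m=2$, completes the proof of Theorem \ref{main}. The case $r=m-1$ is proved in \cite{QTY} by comparing two fibres, which are then spheres. In general we do not know the fibres, and use an involution instead.

\begin{prp}
For $3\le m\le n$ and $1\le r<m$, the projection $V_{m,n}\rightarrow V_{r,n}$ onto the first $r$ rows is not a Serre fibration.
\end{prp}
\begin{prf}
Every entry of a matrix in $V_{3,2}$ has modulus $1/\sqrt2$. Indeed if its rows are $(x_a,y_a)$, orthogonality gives $|x_a||x_b|=|y_a||y_b|$, which for unit vectors says $|x_a|^2+|x_b|^2=1$, and this holds for all three pairs.

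Let $A_0\in V_{m,n}$ be the block sum of (\ref{three}) and the standard frame in $V_{m-3,n-2}$, with the rows reordered so that $b_1,b_2$ come first and $b_3$ last. For $t\in I=[0,1/2]$ put $c=\cos(\pi/4+t)$, $s=\sin(\pi/4+t)$, and replace $b_1,b_2$ by the orthonormal pair
$$(c,\,s\ell),\qquad (si,\,c\,\ell i).$$
The first $r$ rows then describe a path in $V_{r,n}$. Let $f:E\rightarrow I$ be the pull-back of the projection along this path, with fibres $E_t$. After reparametrizing by $s$, everything is compact and semialgebraic.

Let $\sigma$ be the involution which changes the sign of rows $1,2,m$ and columns $1,2$. It preserves each $E_t$ and fixes $A_0\in E_0$. For $t>0$ it has no fixed point in $E_t$, since such a point would contain a block in $V_{3,2}$ with first row $(c,s\ell)$. So $A\mapsto(A-\sigma A)/|A-\sigma A|$ is an equivariant map from $E_t$ to $S^{N-1}$ with the antipodal action, where $N=8mn$.

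Suppose $f$ is a Serre fibration. Its graph is a subpolyhedron and a deformation retract of $E\times I$, so there is a map $\Phi:E\times I\rightarrow E$ with
$$\Phi(A,t)\in E_t,\qquad \Phi(A,f(A))=A .$$
Given a neighbourhood $U$ of $A_0$ in $E$, choose a contractible neighbourhood $U'$ so small that $\Phi(U'\times f(U'))\subset U$. For $t\in f(U')$ the inclusion $U'\cap E_t\rightarrow U\cap E_t$ extends over $U'$ as $\Phi(\cdot,t)$, so it is null-homotopic. The same holds with $U'$ replaced by $U'\cap\sigma U'$. Repeating this, we obtain invariant neighbourhoods $U_0\subset\dots\subset U_N$ of $A_0$ such that each inclusion $U_a\cap E_t\rightarrow U_{a+1}\cap E_t$ is null-homotopic.

Fix $t>0$ with $\Phi(A_0,t)\in U_0$. This point defines an equivariant map $S^0\rightarrow U_0\cap E_t$. An equivariant map $S^a\rightarrow U_a\cap E_t$ extends to one $S^{a+1}\rightarrow U_{a+1}\cap E_t$, using a null-homotopy on one hemisphere and its image under $\sigma$ on the other. We arrive at equivariant maps $S^N\rightarrow E_t\rightarrow S^{N-1}$, contradicting the Borsuk--Ulam theorem.
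\end{prf}

\subsection{The retraction}

Proposition \ref{sing} rules out a polar decomposition for $n\ge 4$, but a singular space can still be a deformation retract of a manifold. From six rows onwards this is excluded too.

\begin{prp}
For $6\le m\le n$ the inclusion $V_{m,n}\subset G_{m,n}$ is not a homotopy equivalence. In particular $SU(n,\OC)$ is not a deformation retract of $SL(n,\OC)$ for $n\ge6$.
\end{prp}
\begin{prf}
By (B), (\ref{block}) and the K\"unneth formula, it is enough to show that $V_{6,4}\subset G_{6,4}$ is not an isomorphism on $\Z/2$-homology. Label the six rows by pairs $(z,\epsilon)$ with $z\in\{j,\ell,\ell j\}$ and $\epsilon=\pm1$.

The automorphisms of $\OC$ which change the signs of the generators $i,j,\ell$ form a group $(\Z/2)^3$, and the standard basis vectors of $\OC$ span its eight characters. Let this group act on the entries, at the same time multiplying the row $(z,\epsilon)$ by the character of $z$ and the last two columns by the character of $i$. In a fixed matrix the row $(z,\epsilon)$ has the form $(zx,(iz)x')$ with $x,x'\in\R^2$.

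Left multiplication by $i$ is an element of $Spin(7)$, covering the rotation which fixes $1,i$ and is $-1$ on their orthogonal complement. So the map which sends the row $(a,a')\in\OC^2\oplus\OC^2$ with label $(z,\epsilon)$ to $\epsilon(-ia',ia)$ preserves $V_{6,4}$ and $G_{6,4}$. On the fixed matrices it is the involution $(x,x')\mapsto\epsilon(x',x)$. Taking fixed points once more, we are left with rows
$$(zx,\,\epsilon(iz)x)/\sqrt2,\qquad x=x_{z,\epsilon}\in\R^2 .$$

For $z\ne z'$ the product $z\bar z'$ is orthogonal to $1$ and $i$, so $(iz)\overline{(iz')}=-z\bar z'$. It follows that the diagonal entries of $AA^*$ are $|x_{z,\epsilon}|^2$, that the entry for $(z,\epsilon),(z',\epsilon')$ is $\langle x_{z,\epsilon},x_{z',\epsilon'}\rangle z\bar z'$ when $z\ne z'$ and $\epsilon\ne\epsilon'$, and that all other entries vanish. The pairs with $z\ne z'$, $\epsilon\ne\epsilon'$ are the edges of a hexagon, and we number the vectors $x_1,\dots,x_6$ around it.

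If $AA^*$ is positive, so are its principal $2\times2$ blocks, and consecutive vectors are linearly independent. Let $\phi_a\in(0,\pi)$ be the anticlockwise angle from the line $\R x_a$ to the line $\R x_{a+1}$. Then $\sum\phi_a$ is a multiple of $\pi$, and so is locally constant on the fixed set in $G_{6,4}$. On the fixed set in $V_{6,4}$ every angle is $\pi/2$ and the sum is $3\pi$. But if we take unit vectors with angles alternately $\pi/2$ and $\pi/6$, then $AA^*$ is the direct sum of three positive $2\times2$ blocks and the sum is $2\pi$. The inclusion of fixed sets therefore misses a component, and (B) completes the proof.
\end{prf}

\begin{thebibliography}{99}

\bibitem{Agr} A.~A.~Agrachev, Topology of quadratic maps and Hessians of smooth maps, {\it J. Soviet Math.} {\bf 49} (1990), 990--1013.

\bibitem{AL} A.~Agrachev and A.~Lerario, Systems of quadratic inequalities, {\it Proc. London Math. Soc.} {\bf 105} (2012), 622--660.

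\bibitem{All} C.~Allday, On the rational homotopy of fixed point sets of torus actions, {\it Topology} {\bf 17} (1978), 95--100.

\bibitem{AP} C.~Allday and V.~Puppe, {\it Cohomological methods in transformation groups}, Cambridge University Press (1993).

\bibitem{Ati} M.~F.~Atiyah, {\it Vector fields on manifolds}, Arbeitsgemeinschaft f\"ur Forschung des Landes Nordrhein-Westfalen {\bf 200}, Westdeutscher Verlag (1970).

\bibitem{Bor} A.~Borel et al., {\it Seminar on transformation groups}, Annals of Mathematics Studies {\bf 46}, Princeton University Press (1960).

\bibitem{Bre} G.~E.~Bredon, {\it Introduction to compact transformation groups}, Academic Press (1972).

\bibitem{DM} T.~Dray and C.~A.~Manogue, The octonionic eigenvalue problem, {\it Adv. Appl. Clifford Algebras} {\bf 8} (1998), 341--364.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, {\it Rational homotopy theory}, Springer (2001).

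\bibitem{Hit} N.~Hitchin, $SL(2)$ over the octonions, arXiv:1805.02224.

\bibitem{HRX} Q.~Huo, G.~Ren and Z.~Xu, Octonionic isometric isomorphisms and partial isometry, arXiv:2605.07226.

\bibitem{Jam} I.~M.~James, Cross-sections of Stiefel manifolds, {\it Proc. London Math. Soc.} {\bf 8} (1958), 536--547.

\bibitem{Kra} L.~Kramer, Homogeneous spaces, Tits buildings, and isoparametric hypersurfaces, {\it Mem. Amer. Math. Soc.} {\bf 158} (2002).

\bibitem{QTY} C.~Qian, Z.~Tang and W.~Yan, On two questions of James, arXiv:2202.03729.

\bibitem{Sma} S.~Smale, A Vietoris mapping theorem for homotopy, {\it Proc. Amer. Math. Soc.} {\bf 8} (1957), 604--610.

\end{thebibliography}

\end{document}
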